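# The Global Optimization Geometry of Overcomplete Tensor Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the recovery of $n$ random vectors in $\mathbb R^d$ from a weighted sum of their fourth tensor powers. When $n/d$ grows polynomially, existing guarantees for local search require a good initial point. We remove this requirement for all $d\le n\le cd^{3/2}$. We maximize $|\operatorname{tr}X^3|$ over unit-norm matrices in the span of the traceless slices of the tensor, and show that the local maximizers correspond exactly to the components. The objective obeys a robust strict saddle property whose margins scale with its value. A local search method therefore reaches the basin of a component from any starting point in $O(\log n)$ steps, and all components can be found in $\widetilde O(n^2d^2)$ operations. The geometry survives errors in the subspace, which gives a global guarantee for third-order tensors of rank up to $c(d/\log d)^{9/7}$. The proof transfers the geometry of orthogonal tensor decomposition through an isometry condition measured in the $\ell_3$ norm.

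## I. Introduction

Tensor decompositions are used to learn latent variable models [2], separate sources [3] and identify shallow neural networks [4]. A basic task is to recover unit vectors $a_1,\dots,a_n\in\mathbb R^d$, up to sign, from
$$T=\sum_{i=1}^n\lambda_i\,a_i^{\otimes4},\qquad \lambda_i\ne0. \tag{1}$$
The problem is called *overcomplete* when $n>d$. It is usually studied for random components.

Linearization and sum-of-squares methods solve overcomplete problems by lifting them to much larger spaces. Local search is cheaper, but less well understood. For the objective $T(x,x,x,x)$ on the sphere, Ge and Ma [6] excluded spurious local maxima from a superlevel set, and left open whether local search enters that set. Kileel, Klock and Pereira [8] analyzed another objective and also obtained a superlevel set that misses a random starting point. This leaves the following question: *can a direct local search provably decompose a tensor with polynomially large $n/d$, without a warm start?*

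We answer it by searching over matrices. Define
$$A_i=\sqrt{\tfrac d{d-1}}\Big(a_ia_i^{\mathsf T}-\tfrac1dI\Big),\qquad \mathcal S=\operatorname{span}\{A_1,\dots,A_n\}.$$
Each $A_i$ has unit Frobenius norm and leading eigenvector $a_i$. For the ranks considered here, $\mathcal S$ is almost surely spanned by the traceless parts of the slices $T(e_j,e_k,\cdot,\cdot)$, so it is available from the data. We solve
$$\underset{X\in\mathcal S,\ \|X\|_F=1}{\text{maximize}}\quad F(X):=\operatorname{tr}X^3. \tag{2}$$
Since $F$ is odd, we always choose the sign of $X$ so that $F(X)\ge0$. This amounts to maximizing $|F|$.

### A. Summary of results and outline

Our approach follows Zhu, Li, Tang and Wakin [1]. They divide the domain of a reference problem, matrix factorization, into three regions, and carry this geometry to other low-rank problems by an isometry condition. Our reference problem is orthogonal tensor decomposition. Its gradient and curvature margins can be as small as $n^{-1/2}$, so a constant additive error would overwhelm them. We instead control the error relative to an $\ell_3$ norm that shrinks together with the margins.

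Section II gives the definitions. Section III contains the results.

- Theorem 1 establishes the robust strict saddle property for every cubic form that satisfies the isometry condition with a small absolute constant. Proposition 1 gives the resulting convergence rate.
- Theorem 2 verifies the condition for (2) when $n\le cd^{3/2}$, with no logarithmic loss.
- Corollary 1 concludes that (2) has no spurious local maxima with $F\geq0$, and bounds the cost of the full decomposition.
- Corollaries 2 and 3 treat inexact subspaces and third-order tensors.

Appendix A analyzes the reference problem. The other appendices contain the proofs.

### B. Relation to existing work

Guarantees for local search fall into two groups. The first needs no warm start but requires $n=O(d)$. It covers orthogonal and nearly orthogonal tensors [2], [5], random tensors with an SVD-based initialization [10], and incoherent tight frames [11].

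The second group allows polynomial overcompleteness but describes only part of the domain. This includes the local analysis in [10], the superlevel set of [6], and the analysis [8] of the subspace power method [7]. Wu and Zhou [9] showed that randomly initialized tensor power iteration needs polynomially many steps on highly overcomplete random tensors. To our knowledge, Corollary 1 is the first guarantee for a direct local search that is global and allows $n/d$ to grow polynomially. It uses no more information than the subspace power method.

Searching a matrix subspace for rank-one elements is an established idea. It has been done by thresholding and projection [12] and by maximizing the spectral norm [4]. Our contributions are the traceless cubic objective, the isometry condition and the global analysis.

Lifting methods reach larger ranks than we do: about $d^2$ for order four [3], [13], [14], and about $d^{3/2}$ for order three [13], [16]. The fastest guarantee we know for order four is the $\widetilde O(n^2d^3)$ bound of Hopkins, Schramm and Shi [14]. Corollary 1 improves it by a factor of $d$ for exact tensors of rank $n\le cd^{3/2}$.

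The proof of Theorem 2 combines decoupling with a dyadic decomposition of coefficient vectors, a technique familiar from covariance estimation [17]. Its Schatten norm estimate is an analogue of Dvoretzky's theorem for Schatten classes [18].

### C. Notation

The norm $\|\cdot\|$ is Euclidean, and hence Frobenius for matrices. We write $\|\cdot\|_p$ for the $\ell_p$ norm, $\|\cdot\|_{\rm op}$ for the operator norm and $\|\cdot\|_{S_4}$ for the Schatten 4-norm. The entrywise product is $u\circ v$, and $\operatorname{dist}$ is geodesic distance on the sphere. The constants $c,C>0$, and those hidden in $O(\cdot)$ and $\lesssim$, are absolute. The symbol $\widetilde O$ also hides logarithmic factors.

## II. Preliminaries

Let $\mathcal S$ be an $n$-dimensional Euclidean space and let $F(x)=\tau(x,x,x)$, with $\tau$ symmetric and trilinear. We identify $\tau(x,y,\cdot)$ with a vector in $\mathcal S$. For (2), this vector is the projection $P_{\mathcal S}(XY)$. On the unit sphere,
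$$\operatorname{grad}F(x)=3\big(\tau(x,x,\cdot)-F(x)x\big),$$
$$\operatorname{Hess}F(x)[y,y]=6\tau(x,y,y)-3F(x)\|y\|^2\qquad(y\perp x).$$
The *power map* is $\Pi(x)=\tau(x,x,\cdot)/\|\tau(x,x,\cdot)\|$. We work on
$$\mathcal H=\{x:\|x\|=1,\ F(x)\ge0\}.$$
This set contains $x$ or $-x$ for every unit vector $x$, and an ascent method never leaves it.

The next definition adapts those of [1], [5] to margins that depend on the point.

**Definition 1** (Robust strict saddle property). The form $F$ has the robust strict saddle property with scale $s(x)>0$ if each $x\in\mathcal H$ satisfies at least one of the following:

1. $x$ lies in a neighborhood of a local maximizer on which the Hessian is uniformly negative definite;
2. $\lambda_{\max}(\operatorname{Hess}F(x))\ge c\,s(x)$;
3. $\|\operatorname{grad}F(x)\|\ge c\,s(x)$.

## III. Tensor Decomposition with the Cubic Objective

### A. Assumptions

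Fix $b_1,\dots,b_n\in\mathcal S$ and put $\beta(x)=(\langle b_i,x\rangle)_{i=1}^n$. These vectors are used only in the analysis.

**Assumption 1.** For all $x\in\mathcal S$, $\ (1-\delta)\|x\|^2\le\|\beta(x)\|^2\le(1+\delta)\|x\|^2$.

**Assumption 2** (Cubic isometry). For all $x\in\mathcal S$,
$$\Big|F(x)-\sum_i\beta_i(x)^3\Big|\le\delta\,\|\beta(x)\|_3^3.$$

Assumption 2 tolerates an error of order $\delta$ when $\beta(x)$ is concentrated on a few coordinates. It demands an error of order $\delta/\sqrt n$ only when $\beta(x)$ is spread out.

### B. Global geometry for general cubic forms

For a unit vector $u\in\mathbb R^n$, define
$$g=\sum_ju_j^3,\qquad s=\sum_j|u_j|^3,\qquad D=\sum_ju_j^2\,|u_j-g|. \tag{3}$$
Note that $n^{-1/2}\le s\le1$. For a unit vector $x\in\mathcal S$, we evaluate these quantities at $u=\beta(x)/\|\beta(x)\|$.

**Theorem 1.** *Consider the regions*
$$\mathcal R_1=\bigcup_i\mathcal R_1^i,\qquad \mathcal R_1^i=\{x:\|x\|=1,\ u_i\ge\sqrt{0.99}\},$$
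$$\mathcal R_2=\{x\in\mathcal H\setminus\mathcal R_1: D\le s/1000\},\qquad \mathcal R_3=\{x\in\mathcal H\setminus\mathcal R_1: D>s/1000\}.$$
*There is an absolute constant $\delta_0>0$ such that Assumptions 1 and 2 with $\delta\le\delta_0$ imply the following.*

1. *On $\mathcal R_1$, $\operatorname{Hess}F\preceq-2I$. Each $\mathcal R_1^i$ contains exactly one critical point $x_i^\star$, and $\|x_i^\star-b_i\|\le C\delta$. For $x\in\mathcal R_1^i$,*
$$\operatorname{dist}(\Pi^t(x),x_i^\star)\le2^{-t}\operatorname{dist}(x,x_i^\star). \tag{4}$$
2. *On $\mathcal R_2$, $\lambda_{\max}(\operatorname{Hess}F(x))\ge2s$.*
3. *On $\mathcal R_3$, $\|\operatorname{grad}F(x)\|\ge s/500$.*

*In particular, the local maximizers of $|F|$ on the sphere are exactly $\pm x_1^\star,\dots,\pm x_n^\star$.*

The proof is in Appendix B. It also shows that $|F(x)|\le2s$. The margins are thus at least proportional to the current value, which makes local search fast.

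**Proposition 1.** *In the setting of Theorem 1, let $N\ge\max(n,2)$ and $0<\epsilon<1$. From any unit vector, the ascent method of Appendix C returns a point within $\epsilon$ of some $x_i^\star$ with probability at least $1-N^{-3}$. It uses $O(\log N)$ line-search steps followed by $O(\log(2/\epsilon))$ power steps. In total it evaluates $(y,z)\mapsto\tau(y,z,\cdot)$ at most $O(\log^2N+\log(1/\epsilon))$ times.*

### C. Stylized application: Random fourth-order tensors

From now on, $a_1,\dots,a_n$ are independent and uniform on the unit sphere. Gaussian components are included, since their norms can be absorbed into the weights.

**Theorem 2.** *Let $d\le n\le cd^{3/2}$. With probability at least $1-1/n$, the space $\mathcal S$ has dimension $n$, and $F(X)=\operatorname{tr}X^3$ satisfies Assumptions 1 and 2 with $b_i=A_i$ and*
$$\delta=Cn^{2/3}/d.$$
*On the same event, $\|X\|_{S_4}\le C\|\beta(X)\|_3$ for all $X\in\mathcal S$.*

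The proof is in Appendix D. The corollaries below are proved in Appendix E.

**Corollary 1.** *Let $T$ be as in (1), with arbitrary nonzero weights and $d\le n\le cd^{3/2}$. With probability at least $1-2/n$:*

1. *The conclusions of Theorem 1 hold for (2) with $x_i^\star=A_i$. The local maximizers of $|\operatorname{tr}X^3|$ are exactly $\pm A_1,\dots,\pm A_n$, and all are global.*
2. *Local search with deflation finds every $A_i$ to accuracy $\epsilon$, given $T$ and $n$, in*
$$O\big(n^2d^2(\log^2n+\log(1/\epsilon))\big)$$
*operations.*

Operations are counted in exact real arithmetic, including square roots and roots of a cubic.

*Remark 1.* The result does not cover $d^{3/2}\ll n\lesssim d^2$, and it makes no claim about the objective $T(x,x,x,x)$. We expect $d^{3/2}$ to be the limit of Assumption 2. Suitable signs $c_i=\pm1$ give $\sum_ic_iA_i$ an eigenvalue of order $n/d$, whose cube exceeds $\|c\|_3^3=n$ beyond that rank. This is a heuristic, and we do not prove that spurious maxima appear there.

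### D. Extension to inexact subspaces and third-order tensors

**Corollary 2.** *On the event of Theorem 2, let $\widehat{\mathcal S}$ be any $n$-dimensional space of symmetric matrices with*
$$\eta:=\|P_{\widehat{\mathcal S}}-P_{\mathcal S}\|_{\rm op}\le cn^{-1/6}.$$
*Then the conclusions of Theorem 1 hold for $\operatorname{tr}X^3$ on $\widehat{\mathcal S}$, and $\|x_i^\star-A_i\|\le C\eta$.*

The space $\widehat{\mathcal S}$ may depend on the components in any way. We can therefore estimate it from a third-order tensor.

**Corollary 3.** *Let $T_1,\dots,T_d$ be the matrix slices of $\sum_ia_i^{\otimes3}$, where $d\le n\le c(d/\log d)^{9/7}$. Compress the operator $Y\mapsto\sum_kT_kYT_k$ to the traceless symmetric matrices, and let $\widehat{\mathcal S}$ be its leading $n$-dimensional eigenspace. With probability at least $1-2/n$, Corollary 2 applies with*
$$\eta\le Cn(\log d/d)^{3/2}.$$

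## Appendix A: The Optimization Geometry of Orthogonal Tensor Decomposition

The reference objective is $g(u)=\sum_ju_j^3$, with power map $\Pi_0(u)=u\circ u/\|u\circ u\|$. Its critical points are well known [2]. We need ascent directions $w$ with $|w_j|\le|u_j|$ for all $j$, because these satisfy $\|w\|_3\le\|u\|_3$. We call such $w$ *dominated*.

**Lemma 1.** *Let $u$ be a unit vector, with $g,s,D$ as in (3).*

(a) *If $u_i\ge\sqrt{0.99}$, then $6\sum_ju_jw_j^2-3g\le-2.2$ for all unit $w\perp u$.*

(b) *If $u_i\ge\sqrt{0.98}$, then $\|u\circ u\|\ge0.98$ and the differential of $\Pi_0$ at $u$ has norm at most $0.41$. Also, $v=\Pi_0(u)$ satisfies $v_i\ge\sqrt{0.9995}$ and $g(v)\ge0.999$.*

(c) *If $\max_ju_j^2\le0.99$, $D\le s/1000$ and $g\ge-s/2$, there is a dominated $w\perp u$ with $\|w\|^2\ge0.0099$ and*
$$6\sum_ju_jw_j^2-3g\|w\|^2\ge2.3\,s\|w\|^2.$$

(d) *There is a dominated $w$ with $\sum_ju_j^2w_j-g\langle u,w\rangle=D$.*

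*Proof.* A unit vector $w\perp u$ satisfies $w_i^2=\langle w,e_i-u_iu\rangle^2\le1-u_i^2$.

(a) We have $\sum_ju_jw_j^2\le0.01+0.1$ and $g\ge0.99^{3/2}-0.001>0.98$.

(b) For unit $w\perp u$, we have $\|u\circ w\|^2\le0.02+0.02$. The differential applied to $w$ has norm at most $2\|u\circ w\|/\|u\circ u\|\le0.4/0.98$. Moreover, $v\ge0$ and $v_i^2\ge0.98^2/(0.98^2+0.02^2)$. Hence $g(v)\ge v_i^3\ge0.999$.

(c) Since $s\le D+|g|$ and $g\ge-s/2$, we have $g\ge0.999s$. Choose $J$ with $p:=\sum_{j\in J}u_j^2\in[0.01,0.99]$. A singleton works if some $u_j^2\ge0.01$. Otherwise, add indices until the sum first reaches $0.01$.

Set $w_j=(\mathbf 1_{j\in J}-p)u_j$. Then $w$ is dominated, $w\perp u$ and $\|w\|^2=p(1-p)\ge0.0099$. Also $\sum_ju_jw_j^2\ge g\|w\|^2-D$. The expression in (c) is therefore at least
$$3g\|w\|^2-6D\ge\Big(2.997-\frac{0.006}{0.0099}\Big)s\|w\|^2.$$

(d) Take $w_j=\operatorname{sign}(u_j-g)\,u_j$. ∎

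## Appendix B: Proof of Theorem 1

We first bound the deviation from the reference problem. Polarizing Assumption 2 gives
$$\Big|\tau(x,y,z)-\sum_j\beta_j(x)\beta_j(y)\beta_j(z)\Big|\le\tfrac92\delta\,\|\beta(x)\|_3\|\beta(y)\|_3\|\beta(z)\|_3. \tag{5}$$
By Assumption 1, $\beta$ is invertible and $\|\beta^*\beta-I\|_{\rm op}\le\delta$. Let $x$ be a unit vector, let $w$ be dominated by $u$, and put $y=\beta^{-1}(w)$. Since $\|w\|_3^3\le s$,
$$\begin{aligned}
F(x)&=g+O(\delta s), &\langle x,y\rangle&=\langle u,w\rangle+O(\delta),\\
\tau(x,x,y)&=\textstyle\sum_ju_j^2w_j+O(\delta s),\quad &\|y\|^2&=\|w\|^2+O(\delta),\\
\tau(x,y,y)&=\textstyle\sum_ju_jw_j^2+O(\delta s).
\end{aligned}\tag{6}$$
The three cubic sums have absolute value at most $s$. In particular, $|F(x)|\le2s$ for small $\delta$.

### A. Local concavity for the region $\mathcal R_1$

Identify $\mathcal S$ with $\mathbb R^n$ through the isometry in the polar decomposition of $\beta$. Then $\|\beta-I\|_{\rm op}\le\delta$, so $\|x-u\|=O(\delta)$ and $\|b_i-e_i\|\le\delta$. By (5) and $\|\cdot\|_3\le\|\cdot\|$,
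$$\Big|\tau(x,y,z)-\sum_jx_jy_jz_j\Big|\lesssim\delta\|x\|\|y\|\|z\|. \tag{7}$$
Every unit $y\perp x$ is within $O(\delta)$ of a unit $w\perp u$. Lemma 1(a) thus gives $\operatorname{Hess}F(x)\preceq(-2.2+O(\delta))I$ on $\mathcal R_1$.

For small $\delta$, the geodesically convex cap $\mathcal C_i=\{x:\|x\|=1,\ x_i\ge\sqrt{0.98}\}$ contains $\mathcal R_1^i$. On this cap, (7) shows that $\Pi$ and its differential are within $O(\delta)$ of $\Pi_0$ and its differential. By Lemma 1(b), $\Pi$ maps $\mathcal C_i$ into itself and contracts distances by a factor $1/2$.

Its unique fixed point $x_i^\star$ satisfies
$$\operatorname{dist}(e_i,x_i^\star)\le2\operatorname{dist}(e_i,\Pi(e_i))=O(\delta),$$
so it lies in $\mathcal R_1^i$. Since $F>0$ on $\mathcal C_i$, the critical points in the cap are exactly the fixed points of $\Pi$. This proves part 1.

For later use, Lemma 1(b) and the inequality $g\le\max_ju_j$ give
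$$x\in\mathcal R_1\ \Rightarrow\ F(\Pi(x))\ge0.998,\qquad F(x)\ge0.998\ \Rightarrow\ x\in\mathcal R_1. \tag{8}$$

### B. Positive curvature for the region $\mathcal R_2$

Since $F(x)\ge0$, (6) gives $g\ge-s/2$. A coordinate $u_j\le-\sqrt{0.99}$ would force $g<-0.98$, which is impossible. As $x\notin\mathcal R_1$, we conclude that $\max_ju_j^2\le0.99$.

Take $w$ from Lemma 1(c), and set $y=\beta^{-1}(w)$ and $y'=y-\langle x,y\rangle x$. By (6), $\langle x,y\rangle=O(\delta)$, $\|y'\|^2=\|w\|^2+O(\delta)$, and
$$\operatorname{Hess}F(x)[y',y']\ge2.3s\|w\|^2-O(\delta s).$$
Because $\|w\|^2\ge0.0099$, the right side is at least $2s\|y'\|^2$ for small $\delta$.

### C. Large gradient for the region $\mathcal R_3$

Take $w$ from Lemma 1(d) and $y=\beta^{-1}(w)$. By (6),
$$\langle\operatorname{grad}F(x),y\rangle=3D+O(\delta s),\qquad\|y\|\le1+O(\delta).$$
Since $D>s/1000$, part 3 follows. The three regions cover $\mathcal H$, which gives the final assertion. ∎

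## Appendix C: Proof of Proposition 1

We use the standard guarantee for the power method [19]. For a positive semidefinite matrix $B$ of size at most $N$ and a fixed $\gamma\in(0,1)$, $O_\gamma(\log N)$ iterations from a Gaussian vector give a Rayleigh quotient of at least $(1-\gamma)\|B\|_{\rm op}$. The failure probability can be made any fixed negative power of $N$ by adjusting the constant.

**The method.** Change the sign of the starting point if necessary, so that it lies in $\mathcal H$. If $n=1$, we are done. At the current point $x$, let $L$ be the operator on $x^\perp$ defined by $\langle y,Lz\rangle=\tau(x,y,z)$. One step consists of the following.

1. Apply the power method to $L^2$ to find $\nu$ with $\|L\|_{\rm op}\le\nu\le2\|L\|_{\rm op}$.
2. Apply it to $\nu I\pm L$ to find unit vectors $y_\pm$ whose Rayleigh quotients for $L$ are within $\|L\|_{\rm op}/100$ of its largest and smallest eigenvalues.
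3. Move to the best point on the great circles through $x$ in the directions $\operatorname{grad}F(x)$, $y_+$ and $y_-$.

Directions are omitted when the gradient or $L$ vanishes. Each line search reduces to a cubic equation, and a step uses $O(\log N)$ evaluations. Write $F=F(x)\in[0,2s]$, and let $F_+$ be the new value. We claim that
$$F_+^2\ge F^2+cs^2\qquad\text{for }x\notin\mathcal R_1. \tag{9}$$

**Region $\mathcal R_3$.** On the gradient circle, the objective is a trigonometric polynomial $\phi$ of degree three with $\phi(t+\pi)=-\phi(t)$. Its maximum $M$ therefore equals $\|\phi\|_\infty$, and Bernstein's inequality gives $|\phi''|\le9M$. Taylor's formula yields $M\ge F+\phi'(0)^2/(18M)$. Hence $M^2\ge F^2+\|\operatorname{grad}F(x)\|^2/18$, which gives (9).

**Region $\mathcal R_2$.** For a unit $y\perp x$, put $h=\tau(x,y,y)$. Averaging the objective at $x\cos t\pm y\sin t$ shows that its maximum $M$ on this circle satisfies
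$$M^2\ge(1-z)\big(F+(3h-F)z\big)^2,\qquad z=\sin^2t\in[0,1]. \tag{10}$$
If $\|L\|_{\rm op}>10s$, then one of $y_\pm$ has $|h|\ge9.9s$. Taking $z=1/2$ gives $M\ge9s$, and (9) follows.

Otherwise, Theorem 1 gives $6h-3F\ge2s-0.6s\ge s$ for $y=y_+$. Thus $3h-F\ge(F+s)/2$. Taking $z=1/4$ in (10) and using $F\le2s$,
$$M^2\ge\frac34\Big(\frac54F^2+\frac{Fs}4+\frac{s^2}{64}\Big)\ge F^2+\frac3{256}s^2.$$

This proves (9). Since $s\ge\max(n^{-1/2},F/2)$ and $F\le2$, the iterates enter $\mathcal R_1$ within $O(\log N)$ steps. The gradient circle contains $\Pi(x)$, so by (8) and monotonicity all later iterates remain in $\mathcal R_1$. We may therefore run a fixed number $C\log N$ of steps and finish with power steps, using (4). ∎

## Appendix D: Proof of Theorem 2

Write $X(v)=\sum_iv_iA_i$, $G_{ij}=\langle A_i,A_j\rangle$ and $\omega=n^{2/3}/d$. Direct calculation gives
$$A_i^2=\kappa A_i+\tfrac1dI,\qquad\kappa=\frac{d-2}{\sqrt{d(d-1)}}=1-O(1/d). \tag{11}$$
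Define the symmetric forms
$$E_2(v,w)=\sum_{i\ne j}v_iw_jG_{ij},\qquad E_3(z,v,w)=\sum_{i,j,l\ \rm distinct}z_iv_jw_l\operatorname{tr}(A_iA_jA_l).$$
We will bound three quantities:
$$\Lambda=\sup_{\|v\|_3\le1}\|X(v)\|_{S_4},\qquad\Delta=\|G-I\|_{\ell_3\to\ell_3},\qquad\Gamma=\sup_{\|v\|_3\le1}|E_3(v,v,v)|.$$
Let $q=\lceil\log n\rceil$. The hypothesis forces $d$ to be large when $c$ is small, so we may assume $q\ge4$.

### A. Concentration and nets

**Lemma 2.** *Let $\mathcal F$ be a fixed finite family of pairs $(z,M)\in\mathbb R^n\times\mathbb R^{d\times d}$ with $\|z\|\|M\|\le\alpha$ and $\|z\|_\infty\|M\|_{\rm op}\le\alpha'$. If $t\ge\max(\log|\mathcal F|,p)$ and $p\ge1$, then*
$$\Big\|\max_{\mathcal F}|\langle X(z),M\rangle|\Big\|_{L_p}\lesssim\frac{\alpha\sqrt t+\alpha't}d.$$

*Proof.* We may replace $M$ by its symmetric traceless part $M_0$, which satisfies $\|M_0\|\le\|M\|$ and $\|M_0\|_{\rm op}\le2\|M\|_{\rm op}$. Write a standard Gaussian vector as $\xi=\|\xi\|a$. Then $\mathbb E[\xi^{\mathsf T}M_0\xi\mid a]=d\,a^{\mathsf T}M_0a$. Jensen's inequality and $\operatorname{tr}M_0=0$ give
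$$\mathbb Ee^{\theta d\,a^{\mathsf T}M_0a}\le\mathbb Ee^{\theta\xi^{\mathsf T}M_0\xi}\le e^{2\theta^2\|M_0\|^2}\qquad\text{for }|\theta|\le\frac1{4\|M_0\|_{\rm op}}.$$
By independence and Chernoff's bound, each $|\langle X(z),M\rangle|$ exceeds $C(\alpha\sqrt r+\alpha'r)/d$ with probability at most $2e^{-r}$. Take a union bound and integrate. ∎

Let $k$ range over the powers of two in $[1,n]$, and put $t_k=k\log(en/k)$. Then
$$t_k\ge\max(k,q),\qquad\sum_kk^{-1/3}t_k/d\lesssim\omega. \tag{12}$$
Rank the coordinates of a vector $v$ by decreasing magnitude. Let $v^k$ retain those of ranks $k,\dots,2k-1$. Let $v^{<k}$ retain those of smaller rank, and put $v^{\le k}=v^{<k}+v^k$. Define
$$\mathcal Z_k=\{z:|\operatorname{supp}z|\le k,\ \|z\|_\infty\le1\},\qquad\mathcal V_{k,p}=\{v:|\operatorname{supp}v|\le2k,\ \|v\|_p\le1\}.$$
If $\|v\|_p\le1$, then $v^k\in k^{-1/p}\mathcal Z_k$ and $v^{<k},v^{\le k}\in\mathcal V_{k,p}$.

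The unit ball of an $m$-dimensional normed space has a $1/2$-net of size at most $5^m$, and lies in twice the convex hull of that net. Taking a union over supports gives such nets for $\mathcal Z_k$ and $\mathcal V_{k,p}$, of size $e^{O(t_k)}$. In the supremum of a multilinear form, passing to nets costs a factor of two per argument.

### B. The Schatten norm

Let $\sigma_r$ denote the $r$th singular value. For $r\le d$,
$$r\,\sigma_r(X)\le\sup\{\langle X,UV^{\mathsf T}\rangle:\ U,V\in\mathbb R^{d\times r},\ \|U\|_{\rm op},\|V\|_{\rm op}\le1\}.$$
Apply Lemma 2 to nets for $z\in\mathcal Z_k$, $U$ and $V$, with $\alpha=\sqrt{kr}$, $\alpha'=1$ and $t=C(rd+t_k)$. This gives
$$\Big\|\sup_{z\in\mathcal Z_k}\sigma_r(X(z))\Big\|_{L_{2q}}\lesssim1+\sqrt{k/d}+\frac{t_k}{d\sqrt r}.$$
We use this for $r\le\min(k,d)$. The matrix $X(z)$ differs from a matrix of rank at most $k$ by a multiple of $I$ of operator norm at most $2k/d$. For $k<r\le d$ we therefore have $\sigma_r(X(z))\le2k/d\le2\sqrt{k/d}$.

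Summing fourth powers and using Minkowski's inequality,
$$\Big\|\sup_{z\in\mathcal Z_k}\|X(z)\|_{S_4}\Big\|_{L_{2q}}\lesssim k^{1/4}+k^{1/2}d^{-1/4}+t_k/d.$$
Decomposing $v=\sum_kv^k$ now yields
$$\|\Lambda\|_{L_{2q}}\lesssim\sum_k\big(k^{-1/12}+k^{1/6}d^{-1/4}+k^{-1/3}t_k/d\big)\lesssim1+\omega^{1/4}+\omega\lesssim1. \tag{13}$$

### C. Decoupling

Assign each index independently and uniformly to one of three sets $J_1,J_2,J_3$. Let $v_J$ be the restriction of $v$ to $J$. Averaging over this partition,
$$E_2(z,v)=9\,\mathbb E_J\langle X(z_{J_1}),X(v_{J_2})\rangle,$$
$$E_3(z,v,w)=27\,\mathbb E_J\langle X(z_{J_1}),X(v_{J_2})X(w_{J_3})\rangle.$$
Fix the partition and condition on the $a_j$ with $j\notin J_1$. The matrices in the second arguments are then fixed, and
$$\|X(v_{J_2})\|\le\|G\|_{\rm op}^{1/2}\|v\|,\qquad\|X(v_{J_2})X(w_{J_3})\|\le\Lambda^2\|v\|_3\|w\|_3.$$
Pass to nets, and let $K$ be the largest Frobenius norm among the resulting fixed matrices. Apply Lemma 2 conditionally, with $\alpha=\sqrt kK$, $\alpha'=K$ and $t=Ct_k$. The conditional $L_q$ norm of the supremum is $O(Kt_k/d)$.

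Now remove the conditioning and average over partitions by Minkowski's inequality. For
$$\Theta_k=\sup_{z\in\mathcal Z_k,\ v\in\mathcal V_{k,2}}|E_2(z,v)|,\qquad\Xi_k=\sup_{z\in\mathcal Z_k,\ v,w\in\mathcal V_{k,3}}|E_3(z,v,w)|,$$
we obtain
$$\|\Theta_k\|_{L_q}\lesssim\frac{t_k}d\,\big\|\,\|G\|_{\rm op}^{1/2}\big\|_{L_q},\qquad\|\Xi_k\|_{L_q}\lesssim\frac{t_k}d\,\|\Lambda\|_{L_{2q}}^2. \tag{14}$$

### D. The quadratic and cubic errors

Let $\|v\|_3\le1$ and $\|w\|_{3/2}\le1$. Telescoping gives
$$E_2(v,w)=\sum_k\big[E_2(v^k,w^{\le k})+E_2(w^k,v^{<k})\big].$$
Here $\|w^{\le k}\|\le1$ and $\|v^{<k}\|\le k^{1/6}$. By duality,
$$\Delta\le\sum_k(k^{-1/3}+k^{-1/2})\Theta_k.$$
The matrix $G-I$ is symmetric, and each of its eigenvalues is at most $\Delta$ in magnitude. Thus $\|G-I\|_{\rm op}\le\Delta$. By (12) and (14), $\|\Delta\|_{L_q}\le C\omega(1+\|\Delta\|_{L_q})$. Since $\Delta$ is bounded and $\omega$ is small,
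$$\|\Delta\|_{L_q}\lesssim\omega. \tag{15}$$

Similarly,
$$E_3(v,v,v)=\sum_k\big[E_3(v^k,v^{\le k},v^{\le k})+E_3(v^k,v^{\le k},v^{<k})+E_3(v^k,v^{<k},v^{<k})\big].$$
Hence $\Gamma\le3\sum_kk^{-1/3}\Xi_k$, and (12)–(14) give
$$\|\Gamma\|_{L_q}\lesssim\omega. \tag{16}$$

### E. Verifying the assumptions

By (13), (15), (16) and Markov's inequality, with probability at least $1-3n^{-2}$ we have
$$\Lambda\lesssim1,\qquad\Delta\lesssim\omega,\qquad\Gamma\lesssim\omega.$$
On this event $G$ is invertible, so $\dim\mathcal S=n$. For $X=X(v)$, we have $\beta(X)=Gv$ and $\|X\|^2=v^{\mathsf T}Gv$. Assumption 1 follows from $\|G-I\|_{\rm op}\le\Delta$.

By (11), $\operatorname{tr}(A_i^2A_j)=\kappa G_{ij}$. Therefore
$$\operatorname{tr}X^3=\kappa\sum_iv_i^3+3\kappa\sum_iv_i^2\big((G-I)v\big)_i+E_3(v,v,v).$$
Hölder's inequality bounds the middle term by $3\Delta\|v\|_3^3$, so
$$\operatorname{tr}X^3=\sum_iv_i^3+O(\omega\|v\|_3^3).$$
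Finally, $\|\beta(X)-v\|_3\le\Delta\|v\|_3$. We may thus replace $v$ by $\beta(X)$, both in this estimate and in $\|X\|_{S_4}\le\Lambda\|v\|_3$, at the cost of a change in the constants. ∎

## Appendix E: Proofs of the Corollaries

### A. Proof of Corollary 1

**Geometry.** Choose $c$ so small that $\delta$ in Theorem 2 is a small fraction of $\delta_0$. Since $I\perp\mathcal S$, (11) gives $P_{\mathcal S}(A_i^2)=\kappa A_i$. Hence $A_i$ is a critical point with value $\kappa$. It lies in $\mathcal R_1^i$ because $\|\beta(A_i)-e_i\|\le\delta$. By uniqueness, $x_i^\star=A_i$.

**Computing $\mathcal S$.** Fix $n$ distinct pairs $j\le k$. The corresponding slices are
$$T(e_j,e_k,\cdot,\cdot)=\sum_i\lambda_i(a_i)_j(a_i)_k\,a_ia_i^{\mathsf T}.$$
Distinct monomials are linearly independent, so the $n\times n$ matrix with entries $(a_i)_j(a_i)_k$ is almost surely invertible. The traceless parts of these slices therefore span $\mathcal S$. Orthonormalizing them costs $O(n^2d^2)$. Each evaluation of $P_{\mathcal S}(XY)$ then costs $O(d^3+nd^2)=O(nd^2)$.

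**Deflation.** Suppose that for $i\in J$ we have found unit matrices $\widetilde A_i\in\mathcal S$ within $\min(\epsilon,1/n)$ of $A_i$. Replace $b_i$ by $\widetilde A_i$ for these indices. Each coordinate of $\beta(X)$ changes by at most $\|X\|/n$. This is a relative change of $O(n^{-1/2})$ in both $\ell_2$ and $\ell_3$. Both assumptions therefore persist with $\delta'=O(\delta+n^{-1/2})$.

They also hold on the subspace
$$\mathcal S_J=\{X\in\mathcal S:\langle X,\widetilde A_i\rangle=0\text{ for all }i\in J\},$$
with the vectors $P_{\mathcal S_J}A_j$, $j\notin J$, because the omitted coordinates vanish there. The modified vectors $b_i$ have Gram matrix within $\delta'$ of $I$ in operator norm, so $\|A_j-P_{\mathcal S_J}A_j\|=O(\delta')$.

Proposition 1, applied on $\mathcal S_J$ with $N=n$ and accuracy $1/n$, returns a point within $O(\delta')$ of some $A_j$ with $j\notin J$. This point lies in the region $\mathcal R_1^j$ of the original problem. By (4), $O(\log(n/\epsilon))$ power steps on $\mathcal S$ refine it to the required accuracy. Errors do not accumulate, because every refinement uses the original space.

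Updating or applying the projection onto $\mathcal S_J$ costs $O(nd^2)$. Summing the costs and failure probabilities over $n$ rounds proves part 2. ∎

### B. Proof of Corollary 2

Take $b_i=P_{\widehat{\mathcal S}}A_i$. For $Y\in\widehat{\mathcal S}$, write $Y=X+Z$ with $X=P_{\mathcal S}Y$. Then $\beta(Y)=(\langle A_i,X\rangle)_i$ and $\|Z\|\le\eta\|Y\|$. Assumption 1 follows with constant $O(\delta+\eta)$. Moreover,
$$\|Z\|\lesssim\eta n^{1/6}\|\beta(Y)\|_3.$$
The Schatten bound in Theorem 2 gives
$$|\operatorname{tr}Y^3-\operatorname{tr}X^3|\le3\|X\|_{S_4}^2\|Z\|+3\|X\|_{S_4}\|Z\|^2+\|Z\|^3\lesssim\eta n^{1/6}\|\beta(Y)\|_3^3.$$
Thus Assumption 2 holds with constant $O(\delta+\eta n^{1/6})$, and Theorem 1 applies.

The point $x=b_i/\|b_i\|$ lies in $\mathcal R_1^i$ and is within $O(\eta)$ of $A_i$. By (11), so is $\Pi(x)$. Then (4) gives $\operatorname{dist}(x,x_i^\star)\le2\operatorname{dist}(x,\Pi(x))=O(\eta)$. ∎

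### C. Proof of Corollary 3

We have
$$\sum_kT_kYT_k=\sum_{i,j}\langle a_i,a_j\rangle\,a_ia_i^{\mathsf T}Ya_ja_j^{\mathsf T}.$$
After compression, the terms with $i=j$ give the operator $Y\mapsto\frac{d-1}d\sum_i\langle A_i,Y\rangle A_i$. On the event of Theorem 2, its range is $\mathcal S$ and its nonzero eigenvalues are at least $1/2$. The remaining terms are a compression of
$$\mathcal E=\sum_{i\ne j}\langle a_i,a_j\rangle\,a_ia_i^{\mathsf T}\otimes a_ja_j^{\mathsf T}.$$
We bound this matrix by the argument of Ge and Ma [15]. Standard concentration gives, with probability at least $1-n^{-2}$,
$$\max_{i\ne j}\langle a_i,a_j\rangle^2\lesssim\frac{\log d}d,\qquad\Big\|\sum_ia_ia_i^{\mathsf T}\Big\|_{\rm op}\lesssim\frac nd.$$
Multiplying the $a_i$ by independent signs $\varepsilon_i$ preserves their distribution and these bounds. Condition on vectors satisfying the bounds and use only the signs. For a uniformly random subset $J$,
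$$\mathcal E=4\,\mathbb E_J\sum_{i\in J}\varepsilon_i\,a_ia_i^{\mathsf T}\otimes R_i,\qquad R_i=\sum_{j\notin J}\varepsilon_j\langle a_i,a_j\rangle a_ja_j^{\mathsf T}.$$
The matrix Rademacher inequality [20] states that, for fixed symmetric $m\times m$ matrices $B_i$,
$$\Big\|\,\big\|\textstyle\sum_i\varepsilon_iB_i\big\|_{\rm op}\Big\|_{L_q}\lesssim\sqrt{q+\log m}\ \big\|\sum_iB_i^2\big\|_{\rm op}^{1/2}.$$
With $q=\lceil\log n\rceil$, it bounds the $L_q$ norm of $\max_i\|R_i\|_{\rm op}$ by $C\sqrt n\log d/d$. Applying it again, conditionally on the signs outside $J$, gives
$$\big\|\,\|\mathcal E\|_{\rm op}\big\|_{L_q}\lesssim\sqrt{\frac{n\log d}d}\cdot\frac{\sqrt n\log d}d=n\Big(\frac{\log d}d\Big)^{3/2}.$$
Markov's inequality and the Davis–Kahan theorem yield the stated bound on $\eta$. The hypothesis on $n$ makes $\eta n^{1/6}$ small, so Corollary 2 applies. ∎
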